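\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\ebox}{\hfill $\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\PG}{{\rm P\Gamma L}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\dia}{{\rm dia}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\FF}{{\cal F}}
\newcommand{\WW}{{\cal W}}
\newcommand{\ovl}{\overline}

\begin{document}

\title{Nielsen equivalence \\ in linear and semilinear fractional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Wiegold's conjecture for all the simple groups $\PSL(2,q)$: for $k\ge 3$, any two generating $k$-tuples are Nielsen equivalent. More generally, we prove Pak's conjecture on connectivity of product replacement graphs for all finite groups whose non-abelian chief factors are of the form $\PSL(2,q)$.

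\vskip 3mm

\noindent {\em Keywords:} Nielsen equivalence; Product replacement graph; Linear fractional group; Twisted element.
\end{abstract}

%------------------------------------------------
\section{Introduction}

Let $G$ be a finite group and let $d(G)$ be the smallest size of a generating set of $G$. The {\em product replacement graph} $\Gamma_k(G)$ has the generating $k$-tuples of $G$ as its vertices. The neighbours of a tuple are obtained by multiplying one entry, on either side, by another entry or its inverse. These operations, together with inversions and permutations of entries, are the {\em Nielsen moves}, and tuples related by a sequence of such moves are {\em Nielsen equivalent}.
\smallskip

Once a basis of the free group $\FF$ of rank $k$ has been chosen, generating $k$-tuples may be identified with epimorphisms $\FF\to G$, and Nielsen classes become orbits of $\Aut(\FF)$. The multiplication moves generate a subgroup of index two in $\Aut(\FF)$, not containing the inversion of a basis element. If $k>d(G)$, some generating tuple has an entry equal to $1$ and is fixed by such an inversion. In this range, therefore, $\Gamma_k(G)$ is connected if and only if there is a single Nielsen class.
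\smallskip

A conjecture attributed to Wiegold, dating from the 1970s, says that a finite simple group has just one class of generating $k$-tuples for each $k\ge 3$. Originally the tuples were taken up to automorphisms of the group; we will consider the stronger form in which they are not. Pak \cite[Conjecture 2.5.5]{Pak} conjectured more generally that $\Gamma_k(G)$ is connected for every finite group $G$ and every $k>d(G)$. The problem is relevant to presentations of groups, to actions on handlebodies, and to the generation of random group elements; see the surveys \cite{Lub,Pak}. The earlier results closest to ours establish connectivity for:
\begin{itemize}
\item soluble groups, for $k>d(G)$ \cite{Dun};
\item $\PSL(2,p)$ with $p\ge 5$ prime, for $k\ge 3$ \cite{Gil};
\item $\PSL(2,2^f)$ and the Suzuki groups, for $k\ge 3$ \cite{Ev};
\item $\PSL(2,3^f)$ with $f$ prime, for $k\ge 3$ \cite{MW};
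\item $\PSL(2,q)$ and $\PGL(2,q)$ with $q$ arbitrary, but only for $k\ge 4$ \cite{Gar};
\item simple groups of Lie type, for $k$ large in terms of the Lie rank \cite{AG}.
\end{itemize}
These results leave Wiegold's conjecture open even for the family $\PSL(2,q)$. The missing case is that of triples, in which all the available pairs of entries might conceivably generate groups defined over proper subfields.
\smallskip

In this paper we settle this case, and we do so in the presence of field automorphisms. Our argument resembles in places the one by which Erskine, Hri\v{n}\'akov\'a and \v{S}ir\'a\v{n} \cite{EHS} enumerated orientably-regular maps on the twisted groups $M(q^2)$. They put one generator in a canonical form, set aside the `singular' pairs, show that each remaining pair generates a group over a subfield, and separate the subfields by counting. Twisted elements are controlled through their norms, which lie in the simple group; we borrow this device and the term `singular'. With three generators we can analyse a whole family of pairs within one Nielsen class. Given a non-singular pair $(y,z)$ generating $H$, and a third, possibly twisted, generator $x$, we consider the pairs $(y,z^g)$ for $g\in HxH$. Unless $x$ normalises a non-trivial subgroup determined by $H$, these pairs have too many different traces for all of them to be singular or to generate groups as small as $H$.
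\smallskip

Section \ref{sec:pre} contains the facts we need about traces and subgroups. We find a non-singular pair in section \ref{sec:non} and enlarge it in sections \ref{sec:poly} and \ref{sec:sub}. Norms are used in section \ref{sec:norm} to connect the resulting tuples. In sections \ref{sec:alt} and \ref{sec:main} we show that several tuples can be moved independently of each other, and this leads to our main result:
\bigskip

\noindent {\bf Theorem} {\sl Let $G$ be a finite group in which every non-abelian chief factor is isomorphic to $\PSL(2,q)$ for some prime power $q$, depending on the factor. Then $\Gamma_k(G)$ is connected for every $k>d(G)$. In particular, Wiegold's conjecture holds for $\PSL(2,q)$ for all $q\ge 4$.}
\bigskip

\noindent Several other ingredients have earlier origins. The use of Dickson's list of subgroups, and of common generating partners to connect tuples, goes back to \cite{Gil,Ev,Gar}. The passage from transitivity to an alternating group is modelled on Gilman's work \cite{Gil}, and abelian chief factors are handled by Dunwoody's argument \cite{Dun}. Consequences and limitations of the theorem are discussed in section \ref{sec:rem}.

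%------------------------------------------------
\section{The semilinear groups $\PG(2,q)$}\label{sec:pre}

Let $F=\GF(q)$, where $q=p^f\ge 4$, and let $\ovl F$ be an algebraic closure of $F$. We write
\[ S=\PSL(2,q)\ ,\qquad P=\PGL(2,q)\ ,\qquad A=\PG(2,q)=\Aut(S)\ .\]
Extending the notation of \cite{EHS}, we denote elements of $A$ by $[X,\sigma]$, where $X\in\GL(2,F)$ is taken up to scalars and $\sigma\in\Aut(F)$, so that $[X,\sigma][X',\sigma']=[XX'^{\sigma},\sigma\sigma']$. Elements of $P$ will be called {\em linear} and the others {\em twisted}. The coset of $S$ containing $[X,\sigma]$ is determined by $\sigma$ and by whether $\det(X)$ is a square. The groups $A/P$ and $P/S$ are cyclic, and $A/S$ is abelian. We will often use the fact that a non-trivial subgroup of $A$ normalised by $S$ contains $S$.
\smallskip

For a linear element $y$ with matrix $Y$ let $\theta(y)=\tr(Y)^2/\det(Y)$. If $y$ has order $1$, $2$, $3$ or $4$, then $\theta(y)$ equals $4$, $0$, $1$ or $2$, respectively. If $y$ has order $5$, then $\theta(y)$ and $\theta(y^2)$ are the two roots of $\theta^2-3\theta+1$. A linear element of order greater than $2$ is represented by a unique matrix of trace $1$, its {\em normalised} matrix, whose determinant is $1/\theta(y)$. Conjugation in $A$ changes this determinant only by a field automorphism. A non-identity linear element is {\em unipotent} or {\em semisimple} according as it has one or two fixed points on $\ovl F\cup\{\infty\}$, and its non-identity powers have the same fixed points.
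\smallskip

A subgroup of $P$, or a pair generating it, will be called {\em singular} if it preserves a set of one or two points of $\ovl F\cup\{\infty\}$. Cyclic and dihedral subgroups are singular, while $S$ is not. By Dickson's classification \cite{Dic} (see also \cite{Fab}), a non-singular subgroup of $P$ is of one of the following two kinds:
\begin{itemize}
\item a {\em polyhedral group}: $A_4$ with $p\ge 5$, $S_4$ with $p\ge 3$, or $A_5$ with $p\ne 2,5$;
\item a {\em subfield group} over a field $E\subseteq F$: a $P$-conjugate of $\PSL(2,E)$ with $|E|\ge 3$, or of $\PGL(2,E)$ with $|E|\ge 4$.
\end{itemize}
Note that $\PGL(2,3)\cong S_4$ is counted as polyhedral.

\begin{lem}\label{trace}
Let $y,z\in P$ have orders greater than $2$ and normalised matrices $Y,Z$. Let $\delta=\det(Y)$, $\varepsilon=\det(Z)$ and $t=\tr(YZ)$.
\begin{itemize}
\item[{\rm 1.}] The pair $(y,z)$ is singular if and only if $t^2-t+\delta+\varepsilon-4\delta\varepsilon=0$. For odd $p$ this condition reads $(2t-1)^2=(1-4\delta)(1-4\varepsilon)$.
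\item[{\rm 2.}] If $\langle y,z\rangle$ is a subfield group over $E$, then $t\in E$. If it is polyhedral, then $t\in\GF(p)$ for $A_4$ and $S_4$, and $t\in\GF(p)(\sqrt5)$ for $A_5$.
\end{itemize}
\end{lem}

\pr
A linear element interchanging two points is an involution. Hence the pair is singular exactly when $Y$ and $Z$ have a common eigenvector over $\ovl F$, that is, when
\[ \det(YZ-ZY)=-(t^2-t+\delta+\varepsilon-4\delta\varepsilon) \]
vanishes. For subfield groups, part 2 holds because normalised matrices of elements of $\PGL(2,E)$ have entries in $E$. Finally, $z^{-1}$ is represented by $I-Z$, and so
\begin{equation}\label{diff} \theta(yz)-\theta(yz^{-1})=\frac{t^2-(1-t)^2}{\delta\varepsilon}=(2t-1)\,\theta(y)\theta(z)\ .\end{equation}
In the polyhedral case $p$ is odd, and the assertion follows from the values of $\theta$ listed above.
\ebox

%------------------------------------------------
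\section{Existence of non-singular pairs}\label{sec:non}

In this and the next two sections we fix a Nielsen class of $k$-tuples, $k\ge 3$, generating a group $L$ with $S\le L\le A$. A pair of {\em linear} elements is {\em admissible} if its members occur in two different positions of some tuple in the class. Since $A/P$ is cyclic, the Euclidean algorithm applied to any set of entries makes all but at most one of them linear. In particular, admissible pairs exist.

\begin{prop}\label{exist}
There is a non-singular admissible pair.
\end{prop}

\pr
Suppose that all admissible pairs are singular. For a tuple $(x,x_2,\ldots,x_k)$ in our class with $x_2,\ldots,x_k$ linear, let $M$ be the group generated by all the conjugates $x_j^{x^i}$, where $j\ge2$ and $i\in\mathbb{Z}$. It is normal in $L$, and non-trivial since $L$ is not cyclic. Hence $M\ge S$.
\smallskip

Assume first that no member of an admissible pair has order greater than $2$. If $(y,z)$ is admissible, then so is $(y,yz)$, and therefore $y$ and $z$ commute. Applying this to the pairs $(x_j,x_l^{x^i})$ and $(x_j,x_lx_j^{x^i})$ for $j\ne l$, we find that $M$ is abelian, a contradiction.
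\smallskip

We may therefore choose the tuple so that $y=x_2$ has order greater than $2$. As $\langle y\rangle$ is not normal in $L$, after replacing $x$ by some $xx_j$ if necessary we may assume that $x$ does not normalise $\langle y\rangle$. Let $D$ be generated by the conjugates $y^{x^i}$, and let ${\cal Z}$ be the union of the cosets $x_j^{x^i}D$ for $j\ge3$ and $i\in\mathbb{Z}$. The set ${\cal Z}$ generates $M$, and $(y,z)$ is admissible for every $z\in{\cal Z}$. If $y$ is unipotent, then every $z\in{\cal Z}$ fixes the fixed point of $y$, which is impossible as $M\ge S$.
\smallskip

Thus $y$ is semisimple, and we choose coordinates over $\ovl F$ in which it is diagonal. Every $z\in{\cal Z}$ then has one of three shapes: upper triangular, lower triangular or off-diagonal. We make the following observation.
\smallskip

{\sl If $u\in D$ is not diagonal, $z\in{\cal Z}$, and two distinct elements of $z\langle u\rangle$ have the same shape, then $u$ and $z$ are both upper triangular or both lower triangular.}
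\smallskip

\noindent Indeed, the quotient of the two elements is a non-identity power of $u$ and has the same fixed points as $u$. It is not diagonal, so the common shape is a triangular one. This shape is then shared by $u$, and hence by $z$.
\smallskip

The element $y'=y^x$ is not diagonal, since otherwise $\langle y'\rangle=\langle y\rangle$. If the observation applied to $u=y'$ and every $z\in{\cal Z}$, the group $M$ would be triangular. Hence some coset $z\langle y'\rangle$ has no two elements of the same shape. It follows that $y'$ has order $3$ and that all three shapes occur in this coset. Consequently $y'$, being a quotient of an off-diagonal and a triangular element, has a zero diagonal entry. Now $y$ is represented by $\dia(\omega,1)$ for a primitive cube root of unity $\omega$. The element $u=yy'$ also has a zero diagonal entry, so it is not triangular, and $\theta(u)=\omega^{\pm1}\theta(y')=\omega^{\pm1}$. As this value is neither $0$ nor $1$, the order of $u$ is at least $4$. Two elements of $z\langle u\rangle$ then have the same shape, contradicting the observation.
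\ebox

From now on let $(y,z)$ be a non-singular admissible pair for which $H=\langle y,z\rangle$ has the {\em largest possible order}. Fix a tuple containing this pair and let $x$ be any of its other entries. We may apply Nielsen moves to $(y,z)$ without changing $H$. We may also replace $x$ by any $g\in HxH$ and then $z$ by $z^g$. Since $(y^h,z^{h'x})$ is conjugate to $(y,z^{h'xh^{-1}})$, our choice of $H$ has the following consequence.
\begin{equation}\label{max}
\mbox{For } h,h'\in H,\mbox{ the group } \langle y^h,z^{h'x}\rangle \mbox{ is singular or has order at most } |H|\ .
\end{equation}

%------------------------------------------------
\section{Largest non-singular pairs: The polyhedral case}\label{sec:poly}

Suppose that $H$ is polyhedral, so that $p$ is odd. We use the parameters
\[
\begin{array}{c|ccc}
H & n & m & \kappa\\ \hline
A_4 & 3 & 4 & 1/9\\
S_4 & 4 & 3 & 0\\
A_5 & 5 & 6 & 1/5
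\end{array}
\]
Here $m$ is the number of cyclic subgroups of order $n$ in $H$, and $H$ permutes these subgroups doubly transitively. In each case $p$ does not divide $n$, and $\kappa\ne1$ in $F$.

\begin{lem}\label{nn}
Every generating pair of $H$ is Nielsen equivalent to a pair of elements of order $n$.
\end{lem}

\pr
In $A_4$ we move both generators outside the normal four-group. In $S_4$ we first make both generators odd. One of them, say $y$, is then a $4$-cycle, and if $z$ is a transposition, then $zy^2$ is a $4$-cycle.

In $A_5$ one of $y,z,yz$ has order $5$, because triangle groups with all periods at most $3$ are soluble. We may assume that it is $y$. The elements of $z\langle y\rangle$ fix on average one of the five points. If none of them had order $5$, they would all be involutions and $H$ would be dihedral.
\ebox

Let $V$ be the space of $2\times2$ matrices over $\ovl F$ of trace zero, with the non-degenerate form $(u,v)=\tr(uv)/2$. The group $P$ acts on $V$ by conjugation and preserves the form. The action of $H$ is irreducible: an invariant line would give an invariant set of one or two eigenspaces, and an invariant plane would give an invariant line orthogonal to it.
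\smallskip

If $y$ has order $n$ and normalised matrix $Y$ of determinant $\delta$, the unit vector $(2Y-I)/\sqrt{1-4\delta}$ will be called the {\em axis} of $y$. It is defined up to sign and equals $\pm\dia(1,-1)$ when $y$ is diagonal. Two elements of order $n$ have the same axis if and only if they generate the same subgroup. In the notation of Lemma \ref{trace}, the axes $u,v$ of two such elements satisfy
\begin{equation}\label{cos} (u,v)^2=\frac{(2t-1)^2}{(1-4\delta)(1-4\varepsilon)}\ .\end{equation}
Thus $(u,v)^2=1$ for a singular pair.
\smallskip

If the two elements generate a copy of $H$, then $(u,v)^2=\kappa$. By double transitivity it is enough to check this for one pair in that copy. In $A_4$ take $(123)$ and $(234)$; their product is an involution, so $t=0$, while $\delta=\varepsilon=1$. In $S_4$ both $yz$ and $yz^{-1}$ have order $3$, so $2t-1=0$ by (\ref{diff}). In $A_5$ take $(12345)$ and $(12354)$. Their product is an involution and the second is conjugate to the square of the first. Hence $t=0$, $\delta+\varepsilon=3$ and $\delta\varepsilon=1$, and (\ref{cos}) gives $1/5$.

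\begin{lem}\label{axes}
Let $u_1,\ldots,u_m$ be the axes of the elements of order $n$ in $H$. If $v\in V$ satisfies $(v,v)=1$ and $(v,u_i)^2\in\{1,\kappa\}$ for all $i$, then $v=\pm u_i$ for some $i$.
\end{lem}

\pr
By Schur's lemma the mapping $w\mapsto\sum_i(w,u_i)u_i$ is scalar. Comparing the unit vectors $v$ and $u_1$ we obtain
\[ \sum_i(v,u_i)^2=\sum_i(u_1,u_i)^2=1+(m-1)\kappa\ne m\kappa\ .\]
We may therefore assume that $(v,u_1)=1$. Then $w=v-u_1$ satisfies $(w,w)=(w,u_1)=0$. Suppose that $w\ne0$, and let $h\in H$ be an element of order $n$ with axis $u_1$. In coordinates in which $h$ is diagonal, $w$ is strictly triangular. Hence $w$ is an eigenvector of $h$ whose eigenvalue is a primitive $n^{\rm th}$ root of unity.

The axes span $V$, so $b=(w,u)\ne0$ for some axis $u\ne\pm u_1$. Let $a=(u_1,u)$, so that $a^2=\kappa$. For a primitive $n^{\rm th}$ root of unity $\zeta$ we have
\[ (v,u^{h^j})=a+b\zeta^j\ ,\qquad 0\le j<n\ .\]
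These $n$ values are distinct and different from $a$. By hypothesis they all belong to $\{1,-1,-a\}$. Hence $n=3$, and summing them gives $3a=-a$. This contradicts $a^2=1/9$.
\ebox

\begin{prop}\label{poly}
If $H$ is polyhedral, then $x$ normalises $H$.
\end{prop}

\pr
By Lemma \ref{nn} we may assume that $y$ and $z$ have order $n$. A non-singular group of order at most $|H|$ containing an element of order $n$ is isomorphic to $H$. By (\ref{max}), for each $h'\in H$ the axis of $z^{h'x}$ therefore satisfies the hypothesis of Lemma \ref{axes}. It follows that $z^{h'x}\in H$. Since the conjugates $z^{h'}$ generate $H$, we have $H^x=H$.
\ebox

%------------------------------------------------
\section{Largest non-singular pairs: The subfield case}\label{sec:sub}

Suppose now that $H$ is a subfield group over a field $E$ of order $s=p^e$. After conjugating the whole tuple we may assume that $H_0\le H\le\PGL(2,E)$, where $H_0=\PSL(2,E)$. Since $H$ is not dihedral, at most one of $y,z,yz$ is an involution, and we may assume that $y$ and $z$ have order greater than $2$. Let $Y$ be the normalised matrix of $y$, let $\delta=\det(Y)$, and let ${\cal C}$ be the set of $\SL(2,E)$-conjugates of $Y$. We first show that a linear function takes many values on ${\cal C}$.

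\begin{lem}\label{values}
Let $W$ be a non-scalar $2\times2$ matrix over $E$, and consider the values of $\tr(Y'W)$ for $Y'\in{\cal C}$.
\begin{itemize}
\item[{\rm 1.}] If $y$ is semisimple, then every element of $E$ occurs, except possibly a repeated eigenvalue of $W$.
\item[{\rm 2.}] If $y$ is unipotent and $\tr(W)=0$, then at least $(s-1)/2$ non-zero values occur.
\end{itemize}
\end{lem}

\pr
1. The centraliser of $Y$ in $\GL(2,E)$ contains matrices of all non-zero determinants, so ${\cal C}$ consists of all matrices over $E$ of trace $1$ and determinant $\delta$. We may thus take $W$ in canonical form and write
\[ W=\begin{pmatrix}0&\beta\\1&\alpha\end{pmatrix}\ ,\qquad Y'=\begin{pmatrix}a&b\\c&1-a\end{pmatrix}\ ,\qquad a(1-a)-bc=\delta\ .\]
The equation $\tr(Y'W)=w$ gives $b=w-\beta c-\alpha(1-a)$. Hence $w$ occurs if and only if
\[ a^2+\alpha ac-\beta c^2-a+(w-\alpha)c+\delta=0 \]
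has a solution in $E$. If $W$ has distinct eigenvalues, then $\alpha^2+4\beta\ne0$ and a translation of $(a,c)$ removes the linear terms. A solution then exists, as a non-degenerate binary quadratic form over a finite field represents every element. If $W$ has a repeated eigenvalue $\lambda$, then $\lambda\in E$, and replacing $W$ by $W-\lambda I$ subtracts $\lambda$ from all the values. Now $\alpha=\beta=0$, and the equation can be solved for $c$ whenever $w\ne0$.
\smallskip

2. Here $p$ is odd and $Y=I/2+N$ for a non-zero nilpotent matrix $N$. The $\SL(2,E)$-conjugates of $N$ span the matrices of trace zero, and the set of these conjugates is closed under multiplication by non-zero squares of $E$. The assertion follows.
\ebox

\begin{prop}\label{sub}
If $H$ is a subfield group, then $x$ normalises $H_0$.
\end{prop}

\pr
Fix $h'\in H$ and let $Z$ be the normalised matrix of $z'=z^{h'x}$; note that $\det(Z)\in E$. We claim that $Z$ has all its entries in $E$. Suppose that it does not, and let
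\[ T=\{\tr(Y'Z);\ Y'\in{\cal C}\}\setminus E\ .\]

We begin with lower bounds on $T$. Choose an $E$-linear mapping $\psi:F\to E$ with $\psi(1)=0$ such that the matrix $W=\psi(Z)$, formed entry by entry, is non-zero. Then $\tr(W)=0$ and $\psi(\tr(Y'Z))=\tr(Y'W)$. If $p$ is odd, then $W$ is not scalar and its only possible repeated eigenvalue is $0$. By Lemma \ref{values},
\begin{equation}\label{odd} |T|\ge s-1\ \mbox{ if $y$ is semisimple},\qquad |T|\ge (s-1)/2\ \mbox{ if $y$ is unipotent}.\end{equation}
If $p=2$, then $y$ is semisimple and
\begin{equation}\label{even} T \mbox{ meets at least $s-2$ additive cosets of } E,\quad \mbox{or}\quad |T|\ge s-1\ .\end{equation}
Indeed, the first alternative holds if $W$ is not scalar. If $W$ is scalar, then no value $\tr(Y'Z)$ lies in $E$. The second alternative then follows by applying Lemma \ref{values} to $\psi'(Z)$, for any $E$-linear $\psi':F\to E$ such that this matrix is not scalar.
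\smallskip

For an upper bound, let $t\in T$ arise from a conjugate $y'$ of $y$, and let $H'=\langle y',z'\rangle$. If $H'$ is singular, then by Lemma \ref{trace} $t$ is one of at most two values, the roots of a quadratic equation, and these roots have sum $1$. This cannot happen when $y$ is unipotent, since the only root is then $1/2\in E$.

Otherwise $|H'|\le|H|$ by (\ref{max}). A subfield group over a field with more than $s$ elements is larger than $H$. By part 2 of Lemma \ref{trace} we are left with two possibilities:
\begin{itemize}
\item[(a)] $t$ lies in a field with fewer than $s$ elements; or
\item[(b)] $e=1$, $\sqrt5\notin E$ and $H'\cong A_5$.
\end{itemize}
The number of values in (a) is at most $B=\sum_{i=2}^{e-1}(p^i-p)$. In (b) we have $p\ge7$, because $|H|\ge60$ and $\sqrt5\notin E$. Moreover, $\theta(y')$ and $\theta(z')$ lie in $E$, so $y'$ and $z'$ have order $3$. In particular, $y$ is semisimple and the two singular values are $2$ and $-1$, which are not in $T$. Since $\theta(y'z')=t^2\notin\{0,1\}$, the product $y'z'$ has order $5$, and this leaves at most four values of $t$.
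\smallskip

We now compare the bounds. For odd $p$ and $e\ge2$ we have
\[ |T|\le B+2\le\frac{s-p^2}{p-1}+2<\frac{s-1}{2}\ ,\]
contrary to (\ref{odd}). Let $p$ be odd and $e=1$. If $y$ is unipotent, then $T$ is empty. If $y$ is semisimple, then $H\ne\PSL(2,3)$ and so $p\ge5$; here $|T|\le2$, or else $|T|\le4$ and $p\ge7$. Each of these conclusions contradicts (\ref{odd}). Finally, let $p=2$. Then $e\ge2$ and $|T|\le B+2=s-2e+2$, which contradicts (\ref{even}) for $e\ge3$. For $e=2$ the set $T$ has at most two elements, and they lie in one coset of $E$. This again contradicts (\ref{even}), and the claim is proved.
\smallskip

The conjugates $z^{h'}$ generate a subgroup containing $H_0$, so $H_0^x\le\PGL(2,E)$. As $H_0^x$ is generated by elements of order $p$, it is equal to $H_0$.
\ebox

By Propositions \ref{poly} and \ref{sub}, every entry of our tuple normalises $H$ or $H_0$, respectively. This subgroup is then normal in $L$ and so contains $S$. One of $y,z,yz$ lies in $S$, and it is not the identity because $H$ is not cyclic. We have proved the following.

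\begin{thm}\label{pair}
Let $k\ge3$. Every $k$-tuple in $\PG(2,q)$ that generates a group containing $S=\PSL(2,q)$ is Nielsen equivalent to a tuple with two entries $y\in\PGL(2,q)$ and $z\in S\setminus\{1\}$ such that $\langle y,z\rangle\ge S$. \hfill $\Box$
\end{thm}

%------------------------------------------------
\section{Norms of twisted elements and Nielsen classes}\label{sec:norm}

By the {\em norm} of $x\in A$ we mean the first positive power of $x$ that lies in $S$. For a twisted element $[X,\sigma]$ of one of the groups studied in \cite{EHS} this is $[XX^\sigma,1]$. We call $x$ {\em non-split} if its norm is non-trivial, and we call $v\in A$ a {\em partner} of $x$ if $\langle x,v\rangle\ge S$.

\begin{lem}\label{partner}
Let $b$ be a coset of $S$ in $A$.
\begin{itemize}
\item[{\rm 1.}] The coset $b$ contains a non-split element.
\item[{\rm 2.}] Any two non-split elements of $A$ have a common partner in $b$.
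\item[{\rm 3.}] The elements of $b$ are not all conjugate in $A$.
\end{itemize}
\end{lem}

\pr
1. Let the field automorphism $\sigma$ belonging to $b$ have order $r$ and fixed field $F_0$. For $x=[X,\sigma]$ we have $x^r=[XX^\sigma\cdots X^{\sigma^{r-1}},1]$. If $b$ corresponds to square determinants, let $X$ have rows $(1,a)$ and $(0,1)$, where $a$ has non-zero trace over $F_0$. Then $1\ne x^r\in S$.

Otherwise $p$ is odd. For $X=\dia(\xi,1)$ with $\xi$ primitive in $F$ we get $x^r=[\dia(\eta,1),1]$, where $\eta$ is primitive in $F_0$. If $|F_0|>3$, then $1\ne x^{2r}\in S$. If $|F_0|=3$ and $r$ is even, then $1\ne x^r\in S$. If $|F_0|=3$ and $r$ is odd, we instead let $X$ represent an element of order $4$ in $\PGL(2,3)$. Then $x\in b$ and $1\ne x^{2r}\in S$.
\smallskip

2. By \cite[Theorem 1]{BGH}, if every proper quotient of a finite group is cyclic, then for any two non-identity elements there is an element generating the group with each of them. (For the groups needed here see also \cite{BG}.) We apply this to the group generated by $b$ and to the two norms. The resulting element $v$ generates this group modulo $S$, so some generator of $\langle v\rangle$ lies in $b$.
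\smallskip

3. Some element of $b$ fixes both $0$ and $\infty$. On the other hand, $S$ is transitive on $F\cup\{\infty\}$, so the average number of fixed points of elements of $b$ on this set is $1$.
\ebox

Let $\FF$ be free of rank $k\ge3$ and let $\Omega$ be the set of homomorphisms $\rho:\FF\to A$ whose image contains $S$. A {\em fibre} of $\Omega$ consists of all its members inducing a given homomorphism $\FF\to A/S$. In terms of tuples, it is specified by cosets $b_1,\ldots,b_k$ of $S$. Let $K$ be a free factor of $\FF$ of rank $k-1$ such that $\rho(K)\ge S$. The $|S|$ members of the fibre of $\rho$ that agree with $\rho$ on $K$ form a {\em line}. Members of a line are Nielsen equivalent, since the remaining entry can be multiplied by any element of $S$.

\begin{prop}\label{lines}
Any two members of a fibre are joined by a chain of lines.
\end{prop}

\pr
Being joined by a chain of lines is an equivalence relation on $\Omega$, invariant under $\Aut(\FF)$; we call its classes components. Call a tuple {\em standard} if one of its entries is non-split and another is a partner of that entry.

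Fix a fibre. For a non-split $u\in b_i$ let $C(i,u)$ consist of the tuples in the fibre having $u$ in position $i$ and a partner of $u$ in some other position. By Lemma \ref{partner} this set contains a tuple $\pi$ with partners of $u$ in all the other positions. Given a member of $C(i,u)$ with a partner in position $j$, we can move along lines to make it agree with $\pi$ outside position $j$. Since $k\ge3$, we can then correct position $j$ as well. Thus $C(i,u)$ lies in one component. For $i\ne l$ the sets $C(i,u)$ and $C(l,u')$ intersect, as we may put a common partner of $u$ and $u'$ in a third position. It follows that the standard tuples of each fibre lie in a single component.

Permutations of entries preserve standard tuples. Any other Nielsen move leaves at least two positions untouched, and so takes some standard tuple of each fibre to a standard tuple. The union of the components containing standard tuples is therefore invariant under $\Aut(\FF)$. By Theorem \ref{pair} it is the whole of $\Omega$.
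\ebox

The generating $k$-tuples of $S$ form one fibre, so Wiegold's conjecture for $S$ follows.

\begin{cor}\label{wiegold}
For all $q\ge4$ and $k\ge3$ the graph $\Gamma_k(\PSL(2,q))$ is connected. \hfill $\Box$
\end{cor}

%------------------------------------------------
\section{Independent motion of tuples}\label{sec:alt}

A group may have many chief factors isomorphic to $S$, and we need to move the corresponding members of $\Omega$ separately. In this section `conjugate' means conjugate under $A$. Our first step is to distinguish two members of $\Omega$ on a free factor.

\begin{lem}\label{separate}
If $\rho,\rho'\in\Omega$ are not conjugate, then there is a free factor $K$ of rank $k-1$ such that $\rho(K)\ge S$ and the restrictions of $\rho$ and $\rho'$ to $K$ are not conjugate.
\end{lem}

\pr
Suppose that there is no such $K$. As $A/P$ and $P/S$ are cyclic and $k\ge3$, Nielsen moves bring the last entry of $\rho$ into $S$. By Lemma \ref{partner} the resulting fibre contains a tuple with last entry $1$. By Proposition \ref{lines} there is thus a basis $a_1,\ldots,a_k$ of $\FF$ in which $\rho=(x_1,\ldots,x_{k-1},1)$. After conjugating $\rho'$ we have $\rho'=(x_1,\ldots,x_{k-1},u)$ with $u\ne1$.

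Consider the changes of basis which replace $a_1$ by $a_1a_k^{\pm1}$, or conjugate $a_k$ by a word in $a_1,\ldots,a_{k-1}$. They leave the tuple of $\rho$ unchanged. After any sequence of them, therefore, the first $k-1$ entries of $\rho'$ are still simultaneously conjugate to $x_1,\ldots,x_{k-1}$, and they generate a group containing $S$. At each stage we can thus replace the last entry of $\rho'$ by any $S$-conjugate of $u$. These conjugates generate a group containing $S$, so the first entry of $\rho'$ can be made equal to any element of $x_1S$. All elements of $x_1S$ are then conjugate, contrary to Lemma \ref{partner}.
\ebox

Let ${\cal A}$ be a set of representatives, including $A$, of the isomorphism classes of the groups $\PG(2,q')$ with $q'\ge4$ and $|\PSL(2,q')|\le|S|$. The next lemma is a form of a classical argument of Hall \cite{Hall}.

\begin{lem}\label{words}
Let $K$ be a free group of finite rank and let $\varphi:K\to A$ be a homomorphism whose image contains $S$. There is a subgroup $R\le[K,K]$ with $\varphi(R)=S$ which lies in the kernel of every homomorphism from $K$ to a member of ${\cal A}$, other than the conjugates of $\varphi$.
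\end{lem}

\pr
Let $\varphi'$ be a homomorphism from $K$ to a member of ${\cal A}$. The normal subgroup $\varphi(\ker\varphi')$ of $\varphi(K)$ is trivial or contains $S$. If it is trivial, then $\varphi(K)$ is a quotient of $\varphi'(K)$. By the choice of ${\cal A}$ this forces $S\le\varphi'(K)\le A$. Proper quotients of such a group are abelian, so the quotient mapping is an isomorphism, and it is induced by an element of $A$. Hence $\varphi'$ is conjugate to $\varphi$.

If two normal subgroups of $K$ have $\varphi$-images containing $S$, then so does their intersection, as it contains their commutator. We may thus let $R$ be the intersection of $[K,K]$ with the finitely many kernels in question.
\ebox

Let $a_1,\ldots,a_k$ be a basis of $\FF$, let $K=\langle a_1,\ldots,a_{k-1}\rangle$, and let $\varphi$ and $R$ be as in Lemma \ref{words}. The automorphisms of $\FF$ fixing $K$ pointwise and sending $a_k$ to $a_kw$, for $w\in R$, form a group $J$. Let $\WW$ be the subgroup of $\Aut(\FF)$ generated by the groups $J$, for all choices of the basis and of $\varphi$. Then $\WW$ preserves every fibre of $\Omega$ and fixes every homomorphism from $\FF$ to a member of ${\cal A}$ other than $A$.
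\smallskip

The group $A$ acts freely on $\Omega$ by conjugation, and it preserves the fibres because $A/S$ is abelian. Let $\Lambda_1,\ldots,\Lambda_c$ be the sets of $A$-orbits in the individual fibres. A line maps injectively into some $\Lambda_i$, and we call its image a line too. The corresponding group $J$ acts on this line as the regular representation of $S$ and fixes all the other points of $\Lambda_i$.

\begin{thm}\label{alt}
The permutation group induced by $\WW$ on $\Lambda_1\cup\ldots\cup\Lambda_c$ is equal to $\Alt(\Lambda_1)\times\cdots\times\Alt(\Lambda_c)$.
\end{thm}

\pr
By Proposition \ref{lines} the group $\WW$ is transitive on each $\Lambda=\Lambda_i$. Consider a block system on $\Lambda$ with a block containing two distinct points. By Lemma \ref{separate} some group $J$ fixes one of them and is transitive on a line through the other. Blocks therefore have at least $|S|$ points. If a block meets both a line and its complement, it is preserved by the corresponding group $J$ and so contains the line. If a block is contained in a line, it equals the line. Thus every line lies in a block, and by Proposition \ref{lines} there is only one block. Hence $\WW$ is primitive on $\Lambda$.
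\smallskip

By \cite{MQR}, at least $53/90$ of the pairs that generate a two-generator almost simple group modulo its socle generate the group itself. By Gasch\"utz's lemma \cite{Gas} this proportion is the same for each generating pair of cosets. The group generated by any two cosets $b_1,b_2$ has two generators by Lemma \ref{partner}, so these results give
\[ |\Lambda|\ge\frac{53}{90}\cdot\frac{|S|^k}{|A|}\ge\frac{53}{90}\cdot\frac{|S|^2}{2f}>2|S|\ .\]
A theorem of Marggraf \cite[Theorem 13.5]{Wie} states that a primitive group contains the alternating group if it has a subgroup which is transitive on a set of more than one but fewer than half of the points and fixes the rest. Thus $\WW$ induces at least $\Alt(\Lambda)$ on $\Lambda$. The induced group is generated by perfect groups, so it equals $\Alt(\Lambda)$.
\smallskip

A subdirect product of non-abelian simple groups is the full direct product unless two of its projections have the same kernel. Suppose that this happens for $\Lambda_i$ and $\Lambda_j$. As the degrees exceed $6$, the resulting isomorphism of alternating groups is induced by a bijection $\Lambda_i\to\Lambda_j$. Two distinct points then have the same stabiliser in $\WW$, contrary to Lemma \ref{separate}.
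\ebox

%------------------------------------------------
\section{Connectivity of product replacement graphs}\label{sec:main}

We can now prove the result announced in the Introduction.

\begin{thm}\label{main}
Let $G$ be a finite group each of whose non-abelian chief factors is isomorphic to a group $\PSL(2,q)$. Then $\Gamma_k(G)$ is connected for every $k>d(G)$.
\end{thm}

\pr
We show by induction on $|G|$ that there is only one Nielsen class, the case $G=1$ being trivial. The hypotheses pass to quotients of $G$. Fix a generating tuple $\tau=(g_1,\ldots,g_{k-1},1)$.
\smallskip

Suppose first that $G$ has an abelian minimal normal subgroup $N$; here we follow \cite{Dun}. By induction every generating tuple is equivalent to one of the form $(g_1n_1,\ldots,g_{k-1}n_{k-1},z)$ with $n_i,z\in N$. We may assume that $z\ne1$, since if $z=1$ the other entries generate $G$ and the last one can be changed freely. The first $k-1$ entries generate $G$ modulo $N$, so we can replace $z$ by any of its conjugates in $G$, and this remains true when the $n_i$ are changed. As these conjugates generate $N$, we can remove all the $n_i$ and then reach $\tau$.
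\smallskip

Otherwise $k\ge3$ and the minimal normal subgroups $S_1,\ldots,S_n$ of $G$ are non-abelian simple. Their product has trivial centraliser, so
\[ S_1\times\cdots\times S_n\le G\le\Aut(S_1)\times\cdots\times\Aut(S_n)\ .\]
Let $S$ be one of the $S_i$ of largest order. Let $S_1,\ldots,S_\ell$ be those isomorphic to $S$, identify each of them with $S$, and let $D$ be their product. The group $A^\ell$, acting on the first $\ell$ coordinates, normalises $G$ because $[A^\ell,G]\le D$. It therefore permutes the Nielsen classes. We will show that this action is both transitive and trivial.
\smallskip

By induction each Nielsen class contains an epimorphism $\rho:\FF\to G$ that agrees with $\tau$ modulo $D$. Its coordinates $\rho_1,\ldots,\rho_\ell$ belong to $\Omega$, and they are pairwise non-conjugate because the image of $\rho$ contains $D$. The same holds for $\tau_1,\ldots,\tau_\ell$, and $\rho_i$ lies in the fibre of $\tau_i$. All the $\tau_i$ have last entry $1$, so varying this entry gives pairwise disjoint lines in the sets $\Lambda_j$. Hence the $\tau_i$ represent at most $|\Lambda_j|/|S|\le|\Lambda_j|-2$ points of each $\Lambda_j$. By Theorem \ref{alt} some element of $\WW$ takes each $\rho_i$ with $i\le\ell$ to a conjugate of $\tau_i$. It fixes the remaining coordinates, by the choice of $S$. Thus every Nielsen class contains a tuple $\tau^\beta$ with $\beta\in A^\ell$, which proves transitivity.
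\smallskip

Now fix $i\le\ell$. We may choose $\tau$ so that the first entry of $\tau_i$ is non-split. Indeed, by Lemma \ref{partner} the fibre of $\tau_i$ contains a tuple $\pi$ with non-split first entry and with last entry $1$. Replace $\tau_i$ by $\pi$, and if $\pi$ is conjugate to some $\tau_j$ with $j\ne i$, also replace $\tau_j$ by the old $\tau_i$. This does not change $\tau$ modulo $D$, and the first $\ell$ coordinates remain pairwise non-conjugate. By Lemma \ref{words} the group generated by the new tuple contains $D$, and so it is $G$.

By the transitivity argument applied to this $\tau$, every Nielsen class contains a tuple $(h_1,\ldots,h_{k-1},1)$ in which the $i^{\rm th}$ coordinate $u$ of $h_1$ is non-split. Let $\alpha\in A$ act on the $i^{\rm th}$ coordinate only, so that $h_j^\alpha\in h_jS_i$ for all $j$. By Lemma \ref{partner} there is a common partner $z\in S$ of $u$ and $u^\alpha$, and clearly $z\ne1$. We regard $z$ as an element of $S_i$ and make it the last entry of the tuple.

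If the $i^{\rm th}$ coordinate of an entry $h$ is a partner of $z$, then the normal closure of $z$ in $\langle h,z\rangle$ is $S_i$. Using $h$ and $z$ we can therefore multiply any other entry by any element of $S_i$. We do this in three steps:
\begin{itemize}
\item[(i)] using $h_1$, change the $i^{\rm th}$ coordinate of the second entry to a partner of $z$, which is possible by Lemma \ref{partner};
\item[(ii)] using the new second entry, change $h_1$ to $h_1^\alpha$;
\item[(iii)] using $h_1^\alpha$, change the entries in positions $2,\ldots,k-1$ to $h_2^\alpha,\ldots,h_{k-1}^\alpha$.
\end{itemize}
The first $k-1$ entries now generate $G$ again, and we return the last entry to $1$. Thus $\alpha$ fixes every Nielsen class. As $i$ and $\alpha$ were arbitrary, the action of $A^\ell$ is trivial, and there is only one class.
\ebox

%------------------------------------------------
\section{Remarks}\label{sec:rem}

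Theorem \ref{main} applies to all subgroups of $\PG(2,q)$. By Lemma \ref{partner} those containing $\PSL(2,q)$ have two generators, so their product replacement graphs are connected for all $k\ge3$. This includes the sharply $3$-transitive groups $\PGL(2,q)$ and $M(q^2)$. The theorem also applies to $\SL(2,R)$ and $\GL(2,R)$ for every finite commutative ring $R$, since $R$ is a product of local rings and reduction to a residue field has a kernel of prime power order. Moreover, the class of groups covered is closed under direct products.
\smallskip

The $A$-orbits of generating $k$-tuples of $S$ correspond to the normal subgroups of $\FF$ with quotient isomorphic to $S$. Theorem \ref{alt} therefore extends to all prime powers the result that Gilman \cite{Gil} obtained for primes.

\begin{cor}
For all $q\ge4$ and $k\ge3$, the group $\Aut(\FF)$ induces the alternating or the symmetric group on the set of normal subgroups of $\FF$ with quotient isomorphic to $\PSL(2,q)$. \hfill $\Box$
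\end{cor}

By \cite{MW}, equivalence classes of free orientation-preserving actions of $G$ on the orientable handlebody of genus $1+|G|(k-1)$ correspond to Nielsen classes of generating $k$-tuples. For the groups in Theorem \ref{main}, any two such actions of the same genus are thus equivalent whenever this genus is not the smallest possible one.
\smallskip

The condition $k>d(G)$ cannot be omitted. Nielsen moves on a pair preserve its commutator up to conjugacy and inversion, and the number of components of $\Gamma_2(\PSL(2,p))$ is unbounded as $p$ grows \cite{GP}. We do not settle the conjectures of Wiegold and Pak for other simple groups. Nor does our proof cover chief factors $\PSL(2,q)^m$ with $m>1$. We needed two linear entries in a triple, and the group permuting the $m$ simple factors, unlike $A/P$, need not be cyclic.

\end{document}
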